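\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\SA}{\mathrm{S}^1\!\mathrm{A}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Cc}{\mathrm{C}_c}
\newcommand{\Conv}{\mathrm{Conv}^\infty}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\mpair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title[Restriction and Averaging]
{Restriction and Averaging in the 1-Segal Fourier Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
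For a locally compact group $G$, we give $\SA(G)=\A(G)\cap\Lp^1(G)$ the
operator space structure of Forrest, Spronk and Wood.  We present a short,
direct proof of their theorem that restriction to a closed non-open subgroup
$H$ is a complete quotient map of $\SA(G)$ onto $\A(H)$.  They require $H$ to
have a bounded approximate indicator.  We do not, so we also confirm their
conjecture that the theorem holds for all such $H$.  Their companion theorem,
on averaging over a non-compact closed subgroup, is proved by taking a mean of
translates.  Neither proof uses a description of the dual of $\SA(G)$.
For completeness, we close by recovering that description and the operator
amenability results.
\end{abstract}

\maketitle

\section{The 1-Segal Fourier Algebra}

\subsection{Notation}
Throughout, $G$ is a locally compact group with identity $e$, left Haar
measure $m$ and modular function $\Delta$, so that
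$\Delta(t)\int_G f(st)\,ds=\int_G f(s)\,ds$.  We write $\Cc(G)$ for the
continuous functions of compact support, $\check f(s)=f(s^{-1})$, and
$\lambda$ for the left regular representation.

The {\it Fourier algebra} $\A(G)$ of Eymard \cite{eymard} is the closure of
the compactly supported elements of the Fourier--Stieltjes algebra $\B(G)$.
Its members are the coefficient functions
\[
\omega_{f,g}(s)=\ip{\lambda(s)f}{g}=\bar g*\check f(s),
\qquad f,g\in\Lp^2(G).
\]
We have $\norm{\omega_{f,g}}_\A\leq\norm{f}_2\norm{g}_2$, and $\omega_{f,g}$
vanishes off $(\supp g)(\supp f)^{-1}$.  The group von Neumann algebra
$\VN(G)$ is the dual of $\A(G)$ under
$\pair{T}{\omega_{f,g}}=\ip{Tf}{g}$.  For a closed subgroup $H$, the
corresponding objects are written $\lambda_H$ and $\omega^H_{f,g}$.

For operator spaces we follow \cite{effrosruan}.  Duals and preduals carry
their standard structures.  If $X\in\M_n(\mathcal V^*)$ and
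$u\in\M_p(\mathcal V)$, then the scalar matrix
$\mpair{X}{u}=[\pair{X_{ij}}{u_{kl}}]$ has norm at most $\norm{X}\norm{u}$.
We use the following basic duality \cite[\S 4.1]{effrosruan}: {\it a completely
bounded map between complete operator spaces is a surjective complete quotient
map if and only if its adjoint is a complete isometry.}

\subsection{Matrix norms}
The {\it 1-Segal Fourier algebra} $\SA(G)=\A(G)\cap\Lp^1(G)$ is a Banach
algebra under the norm $\norm{u}_\A+\norm{u}_1$; it was studied by Ghahramani
and Lau \cite{ghahramanilau}.  Forrest, Spronk and Wood \cite{fsw} make it an
operator space by embedding it diagonally in the predual of
$\VN(G)\oplus_\infty\Lp^\infty(G)$.  That is,
\[
\norm{u}_{\M_p(\SA)}=\sup\norm{\mpair{T}{u}+\mpair{\varphi}{u}},
\]
where $T$ and $\varphi$ range over contractive matrices, of a common size, over
$\VN(G)$ and $\Lp^\infty(G)$.  So the inclusions of $\SA(G)$ into $\A(G)$ and
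$\Lp^1(G)$ are complete contractions, and the triangle inequality gives
\begin{equation}\label{eq:upper}
\norm{u}_{\M_p(\SA)}\leq\norm{u}_{\M_p(\A)}+\sum_{k,l=1}^p\norm{u_{kl}}_1.
\end{equation}

We need one more estimate.  If $\zeta_1,\dots,\zeta_p\in\Lp^2(G)$, then
\begin{equation}\label{eq:gram}
\norm{u}_{\M_p(\A)}\leq\norm{u(e)}_{\M_p}
\qquad\text{for } u=[\omega_{\zeta_l,\zeta_k}]_{k,l}.
\end{equation}
Indeed, let $W:\mathbb C^p\to\Lp^2(G)$ have columns $\zeta_1,\dots,\zeta_p$.
As a map from $\VN(G)$ to $\M_p$, the matrix $u$ is $T\mapsto W^*TW$.  This has
completely bounded norm at most $\norm{W^*W}$, and $W^*W=u(e)$.

\section{Restriction and Averaging}\label{sec:main}

This section contains our proofs of the two principal theorems of \cite{fsw}.
In each case we write down functions for which one of the two norms defining
$\SA(G)$ is negligible.

Let $H$ be a closed subgroup of $G$.  Restriction from $\B(G)$ to $\B(H)$ is
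contractive and preserves compactness of supports, so it takes $\A(G)$ into
$\A(H)$.  The adjoint $\VN(H)\to\VN(G)$ is weak*-continuous and sends
$\lambda_H(h)$ to $\lambda(h)$, so it is a $*$-homomorphism.  Hence restriction
from $\A(G)$ to $\A(H)$ is a complete contraction.  We shall not need to know
that it is onto.

\subsection{An approximate extension}
We thicken a function on $H$ by convolving it with a bump on $G$.  This device
is classical: it goes back to the proofs that $\A(G)|_H=\A(H)$ by Herz
\cite{herz} and McMullen \cite{mcmullen}.  Extensions of scalar functions with
control of norm and support were studied further by Delaporte and Derighetti
\cite{delaported} and, for amenable $H$, by Fiorillo \cite{fiorillo}.  Our
observation is that the bare device already controls both the matrix norms and
the $\Lp^1$-norms.

Below, $U$ runs through the compact symmetric neighbourhoods of $e$ in $G$,
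and limits are taken as $U$ shrinks to $e$.

\begin{lemma}\label{lem:extension}
There are maps $J_U:\Cc(H)\to\Lp^2(G)$ such that, for $f,g$ in $\Cc(H)$,

{\bf (i)} $J_Uf$ is supported in $(\supp f)U$, and

{\bf (ii)} $\omega_{J_Uf,J_Ug}|_H\to\omega^H_{f,g}$ in the norm of $\A(H)$.
\end{lemma}

\begin{proof}
Let $\xi=c1_U$ with $c>0$, and let $\kappa=\omega_{\xi,\xi}|_H$.  Then $\kappa$
is continuous, non-negative, positive at $e$ and zero off $U^2$.  We choose $c$
so that $\int_H\kappa(t)\,dt=1$, and put
\[
J_Uf=\int_H f(x)\lambda(x)\xi\,dx.
\]
Since $\lambda(x)\xi$ is supported in $xU$, we have (i).  For $h$ in $H$, the
substitution $x=h^{-1}yt$ gives
\begin{align*}
\omega_{J_Uf,J_Ug}(h)
&=\int_H\int_H f(x)\,\overline{g(y)}\,\kappa(y^{-1}hx)\,dx\,dy\\
&=\int_H\int_H f(h^{-1}yt)\,\kappa(t)\,dt\;\overline{g(y)}\,dy
=\omega^H_{f_U,g}(h),
\end{align*}
where $f_U(y)=\int_Hf(yt)\kappa(t)\,dt$.  This is an average of right
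translates of $f$ by elements of $H\cap U^2$.  Hence $f_U\to f$ in $\Lp^2(H)$,
and (ii) follows.
\end{proof}

\subsection{The restriction theorem}
The next result is \cite[Theo.\ 3.2]{fsw} when $H$ has a bounded approximate
indicator in the sense of \cite{ars}, and is conjectured there in general.  The
proof in \cite{fsw} passes through a description of $\SA(G)^*$ in terms of
$\Lp^\infty$-convolvers, a formula for the distance to those convolvers,
Herz's theorem, and a theorem of \cite{ars} which makes the indicator
contractive.  We know of no other proof in the literature.  None of these four
ingredients is used here.

\begin{theorem}\label{theo:restriction}
For every closed non-open subgroup $H$ of $G$, the map
\[
R:\SA(G)\to\A(H),\qquad Ru=u|_H,
\]
is a surjective complete quotient map.
\end{theorem}

\begin{proof}
As $R$ is a complete contraction, it suffices to show that
$\norm{T}\leq\norm{R^*T}$ for $T$ in $\M_n(\VN(H))$, where $R^*$ is applied
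entrywise.  Take orthonormal $f_1,\dots,f_p$ in $\Cc(H)$, all supported in a
compact set $K\subseteq H$, and put
\[
v=[\omega^H_{f_l,f_k}]_{k,l},\qquad u_U=[\omega_{J_Uf_l,J_Uf_k}]_{k,l}.
\]

By Lemma \ref{lem:extension}(ii), $u_U|_H\to v$.  In particular $u_U(e)$ tends
to $v(e)$, which is the identity matrix.  So (\ref{eq:gram}) gives
$\limsup_U\norm{u_U}_{\M_p(\A)}\leq1$.

Thus the entries of $u_U$ are eventually bounded by $2$ in modulus.  By Lemma
\ref{lem:extension}(i) they vanish off $KU^2K^{-1}$.  The compact set
$KK^{-1}\subseteq H$ is $m$-null, for otherwise $H$ would be open by
Steinhaus's theorem.  Any open set containing $KK^{-1}$ eventually contains
$KU^2K^{-1}$, so $m(KU^2K^{-1})\to0$ by outer regularity.  Hence the entries of
$u_U$ tend to $0$ in $\Lp^1(G)$, and (\ref{eq:upper}) gives
$\limsup_U\norm{u_U}_{\M_p(\SA)}\leq1$.  Therefore
\[
\norm{\mpair{T}{v}}=\lim_U\norm{\mpair{R^*T}{u_U}}\leq\norm{R^*T}.
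\]

Finally, $\mpair{T}{v}=[\ip{T_{ij}f_l}{f_k}]$ is the matrix of the compression
of $T$ to $E^n$, where $E=\operatorname{span}\{f_1,\dots,f_p\}$.  Here $E$ is
an arbitrary finite dimensional subspace of the dense subspace $\Cc(H)$ of
$\Lp^2(H)$.  So the norms of these compressions have supremum $\norm{T}$.
\end{proof}

The added generality is real.  If $G=\mathrm{SL}_2(\mathbb R)$, then $\A(G)$
is not operator biflat by Crann and Tanko \cite[\S 3]{cranntanko}, so the
diagonal of $G\times G$ has no bounded approximate indicator, by
\cite[Prop.\ 2.3]{ars}.  We can also drop from \cite[Cor.\ 3.3]{fsw} the
assumption that $G$ is amenable or has small invariant neighbourhoods; the
deduction is the one given there.

\begin{corollary}
If $G$ is neither compact nor discrete, then the natural map
$\SA(G)\widehat\otimes\SA(G)\to\SA(G\times G)$ on the operator projective
tensor product is not surjective.
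\end{corollary}

\begin{proof}
The diagonal of $G\times G$ is closed and not open, so restriction to it maps
$\SA(G\times G)$ onto $\A(G)$.  The natural map followed by this restriction is
multiplication, whose range lies in $\SA(G)$ by \cite[Prop.\ 1.1]{fsw}.  But
$\SA(G)\neq\A(G)$ for non-compact $G$ \cite[Prop.\ 2.6]{ghahramanilau}.
\end{proof}

\subsection{The averaging theorem}
Let $N$ be a closed subgroup of $G$ and $q:G\to G/N$ the quotient map.  Fix a
rho-function $\rho$ and the corresponding quasi-invariant measure on $G/N$.
For normal $N$ we take $\rho=1$, and the measure is Haar measure.  The
{\it averaging operator} is
\[
\tau_N:\Lp^1(G)\to\Lp^1(G/N),\qquad
\tau_Nf(sN)=\int_N\frac{f(st)}{\rho(st)}\,dt.
\]
We need only the standard consequence of Weil's formula that the adjoint of
$\tau_N$ is the isometric $*$-homomorphism $\varphi\mapsto\varphi\circ q$ from
$\Lp^\infty(G/N)$ into $\Lp^\infty(G)$; see \cite[Chs.\ 3 and 8]{reiters}.

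For normal $N$ the following is \cite[Theo.\ 3.4]{fsw}, where the abelian case
is attributed to Krogstad.

\begin{theorem}\label{theo:averaging}
For every non-compact closed subgroup $N$ of $G$, the map
$\tau_N:\SA(G)\to\Lp^1(G/N)$ is a surjective complete quotient map.
\end{theorem}

The proof in \cite{fsw} moves a test function off to infinity along $N$, and
uses the decay of convolvers together with the description of $\SA(G)^*$.  We
keep the translation along $N$, but take a mean of many translates.

\begin{lemma}\label{lem:mean}
Let $N$ be closed and non-compact, let $w=\omega_{f,g}$ with $f,g$ in $\Cc(G)$,
and let $\varepsilon>0$.  Then there is $u$ in $\SA(G)$ with
\[
\tau_Nu=\tau_Nw,\qquad\norm{u}_1\leq\norm{w}_1,\qquad
\norm{u}_\A<\varepsilon.
\]
\end{lemma}

\begin{proof}
The set $\{t\in N:\Delta(t)\leq1\}$ and its inverse cover $N$, so this set is
not relatively compact.  For any $r$ we can therefore choose $t_1,\dots,t_r$ in
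it, one at a time, so that the sets $t_j\supp f$ are pairwise disjoint.  Put
\[
u(s)=\frac1r\sum_{j=1}^r\Delta(t_j)w(st_j).
\]
Each function $s\mapsto\Delta(t_j)w(st_j)$ has the same $\Lp^1$-norm as $w$,
and the same integral against every $\varphi\circ q$.  This gives the first two
assertions.  Also $u=\omega_{F,g}$ with
$F=\frac1r\sum_j\Delta(t_j)\lambda(t_j)f$.  The terms of this sum are
orthogonal, so $\norm{u}_\A\leq r^{-1/2}\norm{f}_2\norm{g}_2$.  We take $r$
large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:averaging}]
Write $Q$ for the complete contraction $\tau_N|_{\SA(G)}$.  If
$\varphi\in\Lp^\infty(G/N)$, and $w$ and $u$ are as in the lemma, then
\[
\left|\int_G(\varphi\circ q)\,w\,dm\right|=|\pair{Q^*\varphi}{u}|
\leq\norm{Q^*\varphi}\,(\norm{w}_1+\varepsilon).
\]
Here $\varepsilon$ is arbitrary, and the functions $w=\bar g*\check f$ are
dense in $\Lp^1(G)$.  Hence
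$\norm{\varphi}_\infty=\norm{\varphi\circ q}_\infty\leq\norm{Q^*\varphi}$.

Now let $\Phi\in\M_n(\Lp^\infty(G/N))$.  Since $\Lp^\infty(G/N)$ is a
commutative C*-algebra, taking suprema over unit column vectors $\alpha,\beta$
in $\mathbb C^n$ gives
\[
\norm{\Phi}=\sup\norm{\alpha^*\Phi\beta}_\infty
\leq\sup\norm{\alpha^*(Q^*\Phi)\beta}\leq\norm{Q^*\Phi}.
\]
Thus $Q^*$ is a complete isometry.
\end{proof}

\section{Duality and Amenability}

Nothing in this section is needed above.  We include it to show that the
description of the dual and the operator amenability results of \cite{fsw}
also come quickly, once density is proved directly.  The following lemma
adds one step to the approximate identity argument of \cite[Lem.\ 2.1]{fsw}.
It implies \cite[Cor.\ 2.4]{fsw}, which is obtained there by duality.

\begin{lemma}\label{lem:dense}
The functions $\omega_{f,g}$, with $f,g$ in $\Cc(G)$, are dense in $\SA(G)$.
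\end{lemma}

\begin{proof}
Let $u\in\SA(G)$.  Being bounded and integrable, $u$ lies in $\Lp^2(G)$, and
$\omega_{f,\bar u}(s)=\int_Gu(st)f(t)\,dt$ for $f$ in $\Cc(G)$.  Right
translation is continuous in both $\A(G)$ and $\Lp^1(G)$.  So
$\omega_{f,\bar u}$ is close to $u$ in $\SA(G)$ when $f\geq0$ has integral $1$
and is supported near $e$.  Fix such an $f$.  For $g$ in $\Cc(G)$ we have
\[
\norm{\omega_{f,\bar u}-\omega_{f,g}}_{\SA}
\leq\norm{f}_2\norm{\bar u-g}_2+\|\check f\|_1\norm{\bar u-g}_1,
\]
and $g$ can be chosen to make both terms small.
\end{proof}

\subsection{The dual space}
Let $\mathcal D=\{f\in\Lp^2(G):\check f\in\Lp^1(G)\}$.  As in \cite{fsw}, let
$\Conv(G)$ consist of those $\varphi$ in $\Lp^\infty(G)$ for which
$f\mapsto\varphi*f$ extends from $\mathcal D$ to a bounded operator
$\Lambda(\varphi)$ on $\Lp^2(G)$.  This operator commutes with right
translations, so it lies in $\VN(G)$.

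\begin{theorem}[{\cite[Theo.\ 2.3]{fsw}}]
The dual of $\SA(G)$ is isometrically isomorphic to the quotient of
$\VN(G)\oplus_\infty\Lp^\infty(G)$ by
$\{(\Lambda(\varphi),-\varphi):\varphi\in\Conv(G)\}$.
\end{theorem}

\begin{proof}
By the Hahn--Banach theorem we need only identify the annihilator of $\SA(G)$.
For $f$ in $\mathcal D$ and $g$ in $\Cc(G)$ we have $\omega_{f,g}\in\SA(G)$,
and Fubini's theorem gives, as in \cite{fsw},
\[
\pair{(T,-\varphi)}{\omega_{f,g}}=\int_G(Tf-\varphi*f)\,\bar g\,dm.
\]
By Lemma \ref{lem:dense}, then, $(T,-\varphi)$ annihilates $\SA(G)$ exactly
when $Tf=\varphi*f$ for all $f$ in $\mathcal D$.
\end{proof}

\subsection{Amenability properties}
We use the elementary fact that $\SA(G)$ is a completely contractive
$\A(G)$-module \cite[Prop.\ 1.1]{fsw}, and three theorems on $\A(G)$ itself.
It is operator amenable if $G$ is amenable \cite{ruan}; it is always operator
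weakly amenable \cite{spronk,samei}; and it is weakly amenable if the identity
component $G_e$ is abelian \cite{forrestrunde}.  The proof of (i) below is
essentially that of \cite{fsw}.  In (ii) we replace the theory of
hyper-Tauberian algebras by a standard way of extending derivations from an
ideal, as in Gr{\o}nb{\ae}k \cite{gronbaek}.

\begin{theorem}[{\cite[Theo.\ 4.2 and Cor.\ 4.5]{fsw}}]
{\bf (i)} Compactness of $G$ is necessary and sufficient for $\SA(G)$ to be
operator amenable.

{\bf (ii)} For every $G$, the algebra $\SA(G)$ is operator weakly amenable.
When $G_e$ is abelian it is weakly amenable.
\end{theorem}

\begin{proof}
(i) If $G$ is compact, then $1\in\SA(G)$.  So $u\mapsto u1$ is a complete
isomorphism of $\A(G)$ onto $\SA(G)$, and Ruan's theorem applies.  Conversely,
an operator amenable algebra has an approximate identity $(e_\alpha)$ bounded
by some $C$ \cite{ruan}.  Then
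$|\int_Gu\,dm|\leq\lim_\alpha\norm{ue_\alpha}_{\SA}\leq C\norm{u}_\A$ for $u$
in $\SA(G)$.  For non-compact $G$ this contradicts Lemma \ref{lem:mean}, applied
with $N=G$ and $\int_Gw\,dm=1$.

(ii) Let $D:\SA(G)\to\SA(G)^*$ be a completely bounded derivation.  Fix $w,z$
in $\SA(G)$ and define a completely bounded map $D':\A(G)\to\A(G)^*$ by
\[
\pair{D'a}{b}=\pair{D(wa)}{zb}-\pair{Dw}{azb}.
\]
For $a$ in $\SA(G)$ this equals $\pair{Da}{wzb}$.  So $D'$ is a derivation on a
dense subalgebra, and hence on $\A(G)$.  As $\A(G)$ is commutative and operator
weakly amenable, $D'=0$.  Thus $Da$ vanishes on all products $wzb$.  These
include every compactly supported $w$, since we may take $z=b=1$ on $\supp w$.
By Lemma \ref{lem:dense}, $D=0$.  If $G_e$ is abelian, the same argument
applies to bounded derivations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ars}
O.~Yu. Aristov, V.~Runde and N.~Spronk.
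Operator biflatness of the Fourier algebra and approximate indicators for
subgroups.
{\it J. Funct. Anal.}, 209:367--387, 2004.

\bibitem{cranntanko}
J.~Crann and Z.~Tanko.
On the operator homology of the Fourier algebra and its $cb$-multiplier
completion.
{\it J. Funct. Anal.}, 273:2521--2545, 2017.

\bibitem{delaported}
J.~Delaporte and A.~Derighetti.
On Herz' extension theorem.
{\it Boll. Un. Mat. Ital. A (7)}, 6:245--247, 1992.

\bibitem{effrosruan}
E.~G. Effros and Z.-J. Ruan.
{\it Operator Spaces}.
Oxford University Press, 2000.

\bibitem{eymard}
P.~Eymard.
L'alg\`ebre de Fourier d'un groupe localement compact.
{\it Bull. Soc. Math. France}, 92:181--236, 1964.

\bibitem{fiorillo}
C.~Fiorillo.
An extension property for the Fig\`a-Talamanca Herz algebra.
{\it Proc. Amer. Math. Soc.}, 137:1001--1011, 2009.

\bibitem{forrestrunde}
B.~E. Forrest and V.~Runde.
Amenability and weak amenability of the Fourier algebra.
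{\it Math. Z.}, 250:731--744, 2005.

\bibitem{fsw}
B.~E. Forrest, N.~Spronk and P.~J. Wood.
Operator Segal algebras in Fourier algebras.
{\it Studia Math.}, 179:277--295, 2007.
Results are numbered here as in arXiv:math/0601509.

\bibitem{ghahramanilau}
F.~Ghahramani and A.~T.-M. Lau.
Weak amenability of certain classes of Banach algebras without bounded
approximate identities.
{\it Math. Proc. Cambridge Philos. Soc.}, 133:357--371, 2002.

\bibitem{gronbaek}
N.~Gr{\o}nb{\ae}k.
A characterization of weakly amenable Banach algebras.
{\it Studia Math.}, 94:149--162, 1989.

\bibitem{herz}
C.~Herz.
Harmonic synthesis for subgroups.
{\it Ann. Inst. Fourier (Grenoble)}, 23(3):91--123, 1973.

\bibitem{mcmullen}
J.~R. McMullen.
Extensions of positive-definite functions.
{\it Mem. Amer. Math. Soc.}, 117, 1972.

\bibitem{reiters}
H.~Reiter and J.~D. Stegeman.
{\it Classical Harmonic Analysis and Locally Compact Groups}.
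Oxford University Press, second edition, 2000.

\bibitem{ruan}
Z.-J. Ruan.
The operator amenability of $A(G)$.
{\it Amer. J. Math.}, 117:1449--1474, 1995.

\bibitem{samei}
E.~Samei.
Bounded and completely bounded local derivations from certain commutative
semisimple Banach algebras.
{\it Proc. Amer. Math. Soc.}, 133:229--238, 2005.

\bibitem{spronk}
N.~Spronk.
Operator weak amenability of the Fourier algebra.
{\it Proc. Amer. Math. Soc.}, 130:3609--3617, 2002.

\end{thebibliography}

\end{document}
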